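\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Realisation of groups via chiral trivalent maps]
{Realisation of groups as automorphism groups via chiral trivalent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that, among the oriented or unoriented hypermaps of any given hyperbolic type, each countable group occurs $2^{\aleph_0}$ times as an automorphism group, and each finite group occurs for infinitely many finite hypermaps. This contains a theorem of Jones, together with the extension to all cocompact types which he conjectured. The proof uses one construction of chiral trivalent maps, and it applies to every permutational category whose parent group is large.
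\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Frucht's theorem~\cite{Fru}, that finite graphs realise all finite groups as their automorphism groups, has been the model for many later results. For instance, Greenberg~\cite{Gre} realised all countable groups by Riemann surfaces, and Cori and Mach\`\i~\cite{CoMa} realised all finite groups by oriented maps and hypermaps. In~\cite{Jon18} Jones considered the problem for hypermaps of a prescribed type $(p,q,r)$. These form a \emph{permutational category}, one whose objects are the actions of a \emph{parent group} $\Gamma$. Here $\Gamma$ is the triangle group $\Delta(p,q,r)$ for oriented hypermaps, and the extended triangle group $\Delta[p,q,r]$ for all hypermaps. A connected object is given by a subgroup $M\le\Gamma$, and its automorphism group is $N_\Gamma(M)/M$.

In the terminology of~\cite{Jon18}, the category and its parent group have the \emph{finite automorphism realisation property} (FARP) if all finite groups arise in this way from subgroups of finite index. They have the \emph{countable} property (CARP) if all countable groups arise from arbitrary subgroups, and the \emph{strong} property (SARP) if both conditions hold. We will prove the following.

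\begin{theo}\label{main}
Let $p,q,r\in{\mathbb N}\cup\{\infty\}$ form a hyperbolic triple, so that $p^{-1}+q^{-1}+r^{-1}<1$. Let $\Gamma$ be $\Delta(p,q,r)$ or $\Delta[p,q,r]$, and let $\mathfrak C$ be the corresponding category of hypermaps. Then $\Gamma$ and $\mathfrak C$ have the SARP. More precisely:

{\rm(a)} each finite group is the automorphism group of $\aleph_0$ non-isomorphic finite connected objects of $\mathfrak C$;

{\rm(b)} each countable group is the automorphism group of $2^{\aleph_0}$ non-isomorphic connected objects of $\mathfrak C$.
\end{theo}

Jones's theorem~\cite[Theorem~3]{Jon18} consists of (a), together with (b) when one of $p,q,r$ is $\infty$. He also obtained (b) for some finite triples~\cite[\S8]{Jon18}, and conjectured the SARP for all hyperbolic triples~\cite[Conjecture~4]{Jon18}. Theorem~\ref{main} confirms this conjecture, of which we know no earlier proof.

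A group is \emph{large} if some subgroup of finite index maps onto a non-abelian free group. It is well known that hyperbolic triangle groups are large, and this is the only property of them that we need.

\begin{theo}\label{large}
Let $\Gamma$ be a large group and let $A$ be a countable group. Then $\Gamma$ has at least $2^{\aleph_0}$ conjugacy classes of subgroups $M$ with $N_\Gamma(M)/M\cong A$. If $A$ is finite, then infinitely many of these classes consist of subgroups of finite index.
\end{theo}

For finitely generated $\Gamma$, the assertion about finite index is due to Belolipetsky and Lubotzky~\cite[Theorem~3.1]{BeLu}. Their proof combines subgroup growth estimates with a theorem on automorphisms of free groups obtained by pro-$p$ methods. Jones's alternative for triangle groups depends on finding suitable maximal subgroups. For (a) he uses Dirichlet's theorem, generating triples of the groups ${\rm PSL}_2(n)$, and signatures of subgroups of Fuchsian and NEC groups; the oriented cocompact case is also presented in~\cite{Jon19}. For (b) he proves the primitivity of three families of infinite maps and hypermaps, with further arguments for the extended groups and for the number of objects.

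Among later results, Bottinelli, Grave de Peralta and Kolpakov~\cite{BGK} realise finite groups when $\Gamma$ is a free product of cyclic groups, and Ca\~nas, Hidalgo, Turiel and Viruel~\cite{CHTV} realise countable groups by non-compact dessins, with no type prescribed. Poto\v cnik~\cite{Pot} treats the related problem of prescribing the normaliser itself, by counting homomorphisms to alternating groups.

The proof given here needs no maximal subgroups or growth estimates, and it is the same for all $\Gamma$. It has two steps. In \S\ref{modular} we realise $A$ by chiral trivalent maps, that is, by certain actions of the modular group $G=C_3*C_2$. In \S\ref{transfer} we pull their point stabilisers back along an epimorphism $D\to G$, where $D$ has finite index in $\Gamma$. The difficulty is to prevent the normaliser from growing beyond $D$. The reason for using $G$, rather than a free group, is that its only non-trivial outer automorphism class acts on maps by reflection, so chirality is enough to exclude it.

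Several ingredients are borrowed. The definition of $D$, and the use of one quotient to deal with the finitely many cosets outside it, are adapted from~\cite[\S3]{BeLu}. Our coverings are given by voltage assignments~\cite{GT}. Trivalent trees with loops attached appear in~\cite[\S5]{Jon18}, and a vertex of valency $1$ is used to control the automorphisms of a covering in a remark in~\cite[\S3]{Jon18}. What is added here is the reduction of the general problem to chiral actions of the modular group.

\section{Permutational categories}\label{cats}

Groups act on the right unless otherwise stated, and $k^g=g^{-1}kg$. In the permutational category with parent group $\Gamma$ (see~\cite{Jon16}), the objects are the $\Gamma$-sets and the morphisms are the equivariant functions. An object is \emph{connected} if the action is transitive. Two connected objects are isomorphic if and only if their point stabilisers are conjugate. We recall the proof of the following standard fact.

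\begin{lemm}\label{aut}
Let $\Omega$ be a transitive $\Gamma$-set, and let $M$ be the stabiliser of $\omega\in\Omega$. Then an automorphism of $\Omega$ is determined by its value at $\omega$, and $\Aut(\Omega)\cong N_\Gamma(M)/M$.
\end{lemm}

\begin{proof}
An automorphism sending $\omega$ to $\omega h$ must be given by $\omega g\mapsto\omega hg$ for all $g\in\Gamma$. This formula defines a bijection if and only if $\omega$ and $\omega h$ have the same stabiliser, that is, $h\in N_\Gamma(M)$. We thus have a left action of $N_\Gamma(M)$ on $\Omega$, with kernel $M$, inducing all the automorphisms.
\end{proof}

Two examples concern us.

\smallskip

\noindent{\bf 1.} Hypermaps of type $(p,q,r)$, possibly non-orientable or with boundary, are the actions of
\[\Delta[p,q,r]=\langle R_0,R_1,R_2\mid R_i^2=(R_1R_2)^p=(R_2R_0)^q=(R_0R_1)^r=1\rangle,\]
where relations with exponent $\infty$ are omitted. Oriented hypermaps of this type are the actions of the subgroup $\Delta(p,q,r)$ of index $2$ formed by the words of even length. As in~\cite{Jon18}, valencies are thus required to divide $p$, $q$ and $r$.

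\smallskip

\noindent{\bf 2.} Oriented trivalent maps are the actions of the modular group
\[G=\langle x,y\mid x^3=y^2=1\rangle.\]
Such an action is described by a graph with vertices of valency $3$ or $1$, together with a cyclic order on the \emph{darts} (half-edges) at each vertex. The generator $x$ sends each dart to the next one at its vertex, and $y$ interchanges the two darts of each edge. Loops are allowed, and so are \emph{free edges}, which consist of a single dart fixed by $y$. The darts fixed by $x$ are those at vertices of valency $1$.

\section{Preliminary results}\label{prelim}

Both lemmas in this section are classical. For the first we use Selberg's Lemma: a finitely generated linear group over a field of characteristic $0$ has a torsion-free subgroup of finite index (see~\cite{Alp} for an elementary proof).

\begin{lemm}\label{trianglelarge}
If $(p,q,r)$ is hyperbolic then $\Delta(p,q,r)$ and $\Delta[p,q,r]$ are large.
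\end{lemm}

\begin{proof}
The group $\Delta(p,q,r)$ is a discrete subgroup of ${\rm PSL}_2({\mathbb R})$ of finite coarea~\cite[Ch.~10]{Bea}, and ${\rm PSL}_2({\mathbb R})$ embeds in ${\rm GL}_3({\mathbb R})$. A torsion-free subgroup $S$ of finite index therefore exists, and it is the fundamental group of an orientable hyperbolic surface of finite area. If this has genus $g$ and $s$ punctures then $2g-2+s>0$. For $s>0$ the group $S$ is free of rank $2g+s-1\ge2$. For $s=0$ we have $S=\langle a_1,b_1,\ldots,a_g,b_g\mid\prod_i[a_i,b_i]=1\rangle$, and putting each $b_i=1$ gives a free quotient of rank $g\ge2$.
\end{proof}

Each element of $G=C_3*C_2$ is represented by a unique \emph{reduced word}, in which the letters $x^{\pm1}$ alternate with the letter $y$. Consequently $G$ has trivial centre, and each non-identity element of finite order is conjugate to $x^{\pm1}$ or $y$ (see~\cite[\S4.1]{MKS}). Let $\tau$ be the automorphism $x\mapsto x^{-1}$, $y\mapsto y$ of $G$; it replaces each map with its mirror image. The next lemma goes back to Schreier~\cite{Sch}.

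\begin{lemm}\label{out}
Every automorphism of $G$ is either inner, or $\tau$ followed by an inner automorphism.
\end{lemm}

\begin{proof}
After composing a given automorphism $\sigma$ with an inner automorphism, and possibly with $\tau$, we have $x^\sigma=x$ and $y^\sigma=u^{-1}yu$ for some reduced word $u$. An initial letter $y$ of $u$ can be deleted. So can a final letter $x^{\pm1}$, if we compose $\sigma$ with conjugation by a power of $x$.

Suppose that $u$ is still non-empty. Then it begins with $x^{\pm1}$ and ends with $y$, so $u^{-1}yu$ is a reduced word of length at least $5$ which begins and ends with $y$. Substituting it for $y$ in a reduced word causes no cancellation, so $y$ is not in the image of $\sigma$. This is absurd, so $u$ is empty and $\sigma$ is now the identity.
\end{proof}

\section{The SARP for the modular group}\label{modular}

We first prove Theorem~\ref{large} for $G$, with two extra conditions which will allow us to pass to other groups.

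\begin{prop}\label{maps}
Let $A$ be a countable group and let $W$ be a finite subset of $G\setminus\{1\}$. There are $2^{\aleph_0}$ subgroups $B\le G$, including infinitely many of finite index if $A$ is finite, such that
\begin{itemize}
\item[(i)] $N_G(B)/B\cong A$;
\item[(ii)] every automorphism of $G$ which maps $B$ onto itself is inner;
\item[(iii)] no normal subgroup of $G$ contained in $B$ meets $W$.
\end{itemize}
\end{prop}

\begin{proof}
Let $n\ge1$ bound the lengths of the reduced words in $W$. Take a tree $T$, finite or infinite, in which each vertex has valency $3$ or is a leaf, and call one leaf the \emph{root}. We require that $T$ has at least $|A|$ other leaves, and that some vertex $v$ is at distance greater than $n$ from every leaf. Such trees are exhibited at the end of the proof.

Attach a loop to each leaf except the root. Subdivide the edge at the root with a new vertex, and attach a free edge to this vertex. Choosing cyclic orders at the vertices gives a map $\mathcal N$, as in Figure~\ref{fig}, with set of darts $\Lambda$. Exactly one dart $\alpha$ is fixed by $x$, namely the dart at the root. Exactly one dart $\beta$ is fixed by $y$, namely the free edge. We choose the cyclic order at the new vertex so that
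\begin{equation}\label{chiral}
\alpha yx=\beta\ne\alpha yx^{-1}.
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.6, thick]
\draw (0,0) -- (16.5,0);
\draw[dashed] (16.5,0) -- (18.5,0);
\draw (2.5,0) -- (2.5,-1.2);
\foreach \i in {0,2.5,5,10,15}{\fill (\i,0) circle (0.14);}
\foreach \i in {5,10,15}{\draw (\i,0) -- (\i,1.2);}
\fill (10,1.2) circle (0.14);
\draw (8.6,2.4) -- (10,1.2) -- (11.4,2.4);
\foreach \i/\j in {5/1.2, 8.6/2.4, 11.4/2.4, 15/1.2}{
  \begin{scope}[shift={(\i,\j)}]
  \draw (-0.7,1.2) -- (0,0) -- (0.7,1.2);
  \draw (-0.7,1.6) circle (0.4);
  \draw (0.7,1.6) circle (0.4);
  \fill (0,0) circle (0.14);
  \fill (-0.7,1.2) circle (0.14);
  \fill (0.7,1.2) circle (0.14);
  \end{scope}}
\node at (0.55,0.45) {$\alpha$};
\node at (1.85,0.4) {$\alpha y$};
\node at (2.95,-0.8) {$\beta$};
\end{tikzpicture}
\end{center}
\caption{The form of the map $\mathcal N$, with the root on the left and $x$ rotating darts anticlockwise}
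\label{fig}
\end{figure}

Label the darts by a function $c:\Lambda\to A$, giving mutually inverse labels to the two darts of each loop, and the label $1$ to all other darts. There are at least $|A|$ loops, so we can choose $c$ to be surjective. Since $c(\lambda y)=c(\lambda)^{-1}$ for all $\lambda$, the formulae
\[(a,\lambda)x=(a,\lambda x),\qquad (a,\lambda)y=(a\,c(\lambda),\lambda y)\]
define an action of $G$ on $\Omega=A\times\Lambda$, and the projection $\Omega\to\Lambda$ is equivariant. Any two vertices of $\mathcal N$ are joined by a path without loops, so each sheet $\{a\}\times\Lambda$ lies in a single orbit. As $c$ is surjective, $y$ joins the sheet $\{1\}\times\Lambda$ to every other sheet. Thus the action is transitive. Let $B$ be the stabiliser of $\omega=(1,\alpha)$.

\smallskip

\noindent{\sl Proof of\/} (i). Left multiplication in the first coordinate embeds $A$ in $\Aut(\Omega)$, and this copy of $A$ is transitive on the set $A\times\{\alpha\}$ of fixed points of $x$. Any automorphism of $\Omega$ sends $\omega$ into this set, so it agrees at $\omega$ with an element of $A$. Lemma~\ref{aut} now gives $A=\Aut(\Omega)\cong N_G(B)/B$.

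\smallskip

\noindent{\sl Proof of\/} (ii). If a non-inner automorphism preserves $B$, then $B^\tau$ is conjugate to $B$ by Lemma~\ref{out}. Hence $B^\tau$ fixes a point of $\Omega$, and therefore a dart of $\mathcal N$. Now $B$ contains $x$, and it contains $(yx)y(yx)^{-1}$ because $y$ fixes $\omega yx=(1,\beta)$. Thus $B^\tau$ contains $x^{-1}$ and $(yx^{-1})y(yx^{-1})^{-1}$. The first of these elements forces the fixed dart to be $\alpha$, and the second then shows that $y$ fixes $\alpha yx^{-1}$. This contradicts~(\ref{chiral}), since $y$ fixes only $\beta$.

\smallskip

\noindent{\sl Proof of\/} (iii). A normal subgroup of $G$ contained in $B$ acts trivially on $\Omega$, and hence on $\Lambda$. It is therefore enough to show that each $w\in W$ moves a dart $\lambda$ at $v$. This is clear if $w=x^{\pm1}$. Otherwise, applying the letters of $w$ to $\lambda$ in turn traces a walk from $v$, with one edge for each letter $y$. It has between $1$ and $n$ edges, so it stays in the unaltered part of $T$ and meets only vertices of valency $3$. It never backtracks, since successive letters $y$ are separated by $x^{\pm1}$. Such a walk in a tree cannot end at $v$, so $\lambda w\ne\lambda$.

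\smallskip

\noindent{\sl The number of subgroups.} The subgroup $B$ determines the $G$-set $\Omega$, hence its quotient $\mathcal N$ by $\Aut(\Omega)$, and hence the rooted tree $T$, all up to isomorphism. So we need only exhibit enough trees. Take a ray $u_0,u_1,u_2,\ldots$ with root $u_0$, and for each $i\ge1$ join $u_i$ by an edge to the apex of a complete binary tree of finite depth $d_i>n$. The resulting tree has infinitely many leaves, and the apex adjacent to $u_n$ serves as $v$. There is only one ray from the root, so the $2^{\aleph_0}$ sequences $(d_i)$ give non-isomorphic rooted trees. If $A$ is finite, we can also take $T$ to be a ball of any sufficiently large radius about a vertex $v$ of the $3$-regular tree. Then $|G:B|=|A|\,|\Lambda|$ is finite and increases with the radius.
\end{proof}

\section{The SARP for large groups and hyperbolic triangle groups}\label{transfer}

\begin{proof}[Proof of Theorem~\ref{large}]
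Some subgroup of finite index in $\Gamma$ maps onto a non-abelian free group. Its core $K$ is normal and of finite index in $\Gamma$. The image of $K$ has finite index in the free group, so it is again free and non-abelian. Since $G$ has two generators, there is an epimorphism $\phi:K\to G$.

The kernel $R$ of $\phi$ has only finitely many conjugates in $\Gamma$, all of them normal subgroups of $K$. For each conjugate $R^g$ not contained in $R$, choose a non-identity element of $\phi(R^g)$. Let $W$ be the finite set of elements chosen.

Let $D$ be the subgroup of those $g\in N_\Gamma(R)$ which induce inner automorphisms on $K/R\cong G$. It contains $K$. As $G$ has trivial centre, each $g\in D$ determines a unique $\psi(g)\in G$ such that
\[\phi(k^g)=\phi(k)^{\psi(g)}\quad\hbox{for all }k\in K,\]
and $\psi:D\to G$ is an epimorphism extending $\phi$.

Now let $B$ be any subgroup given by Proposition~\ref{maps} for $A$ and $W$, and put $M=\psi^{-1}(B)$. We claim that $N_\Gamma(M)\le D$. If $g\in N_\Gamma(M)$ then $g$ normalises $M\cap K=\phi^{-1}(B)$. This subgroup contains $R$, so it contains $R^g$, and hence $\phi(R^g)$ is a normal subgroup of $G$ contained in $B$. By~(iii) it does not meet $W$, so $R^g\le R$. The same applies to $g^{-1}$, so $R^g=R$. Thus $g$ induces an automorphism of $G$, which maps $\phi(M\cap K)=B$ onto itself. By~(ii) this automorphism is inner, so $g\in D$, as claimed.

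It follows from the claim and from (i) that
\[N_\Gamma(M)/M=N_D(M)/M\cong N_G(B)/B\cong A.\]
Distinct subgroups $B$ give distinct subgroups $M$. The index $|\Gamma:M|=|\Gamma:D|\,|G:B|$ is countable, it is finite when $|G:B|$ is finite, and it bounds the number of conjugates of $M$. Hence the $2^{\aleph_0}$ subgroups $M$ lie in $2^{\aleph_0}$ conjugacy classes, and if $A$ is finite, the infinitely many of finite index lie in infinitely many classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{trianglelarge} we can apply Theorem~\ref{large} to $\Gamma$. By Lemma~\ref{aut}, the actions on the cosets of the resulting subgroups $M$ give at least the stated numbers of objects. There cannot be more, since a finitely generated group has at most $2^{\aleph_0}$ subgroups, and at most $\aleph_0$ of finite index.
\end{proof}

\begin{rema}
Theorem~\ref{large} applies equally to covering spaces. If $X$ is a connected manifold or CW complex with large fundamental group, then each countable group is the full group of covering transformations of at least $2^{\aleph_0}$ inequivalent connected coverings of $X$.
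\end{rema}

\begin{rema}
We do not assert that $M$ is torsion-free, and this is not part of~\cite[Theorem~3]{Jon18}. Belolipetsky and Lubotzky do need that property in order to construct hyperbolic manifolds, so Theorem~\ref{large} alone does not reprove their geometric result.
\end{rema}

\end{document}
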